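\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Every Hilbert space has a normal convex tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normal tilings by convex bodies were constructed by V.~Klee in Hilbert spaces
whose dimension $\kappa$ satisfies $\kappa^\omega=\kappa$, and by D.~Preiss in
the separable Hilbert space. We prove that they exist in every Hilbert space,
with a ratio of outer to inner radii at most $10$. The same construction gives
normal starshaped tilings of $\ell_p(\Gamma)$ for $1<p<\infty$ and every
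infinite set $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction.}

We want to cut a Hilbert space into convex pieces which are all about the size
of the unit ball. In finite dimension, the Voronoi cells of a maximal
$2$-separated set will do. In infinite dimension, a point need not have a
nearest point in such a set, and the cells may fail to cover the space.
We show that the problem has nevertheless a solution in every dimension.

\begin{defn}
A body in a Banach space $X$ is a non empty set which is the closure of its
interior. A tiling of $X$ is a covering of $X$ by bodies, called tiles, with
pairwise disjoint interiors. It is normal if there are $0<r\leqslant R$ such
that every tile contains a ball of radius $r$ and is contained in the
concentric ball of radius $R$.
\end{defn}

The question of the existence of normal convex tilings goes back to the work of
Klee \cite{K1,K2}. Every normed space has a tiling by bounded convex bodies
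whose inner radii are bounded below \cite{FPZ}, and every space with the
Radon-Nikodym property has a convex tiling whose outer radii are bounded above
\cite{FL}. The difficulty is to obtain both bounds together. For a Hilbert
space of infinite dimension $\kappa$, this has been done in two cases. Klee
treated the case $\kappa^\omega=\kappa$, by an induction which runs through all
the points of the space, and De~Bernardi, Russo and Somaglia \cite{DRS} have
recently obtained a lattice tiling under the same hypothesis. Preiss \cite{P}
treated the case $\kappa=\omega$, using an increasing sequence of finite
dimensional subspaces with dense union.

Neither result applies when $\kappa$ is uncountable and smaller than the
continuum, or uncountable and of countable cofinality. One cannot simply
restrict a tiling of a larger space, since the trace of a tile on a subspace
may be arbitrarily thin. To our knowledge, the problem has remained open for
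the cardinals outside these two cases.

All spaces are real. We denote by $B(c,r)$ the closed ball of centre $c$ and
radius $r$. A set $D\subset X$ is $2$-separated if its points are at mutual
distances at least $2$, and proximinal if every point of $X$ has a nearest
point in $D$. Cardinals are identified with initial ordinals.

\begin{thm}\label{hilbert}
Let $H$ be a Hilbert space. There exists a tiling of $H$ by convex bodies in
which every tile $T$ has a point $c$ such that
$$B(c,1)\subset T\subset B(c,10).$$
\end{thm}

Klee's construction also applies to $\ell_p(\kappa)$ when
$\kappa^\omega=\kappa$, and then gives starshaped tiles. Normal starshaped
tilings exist in spaces with a Schauder basis \cite{DG}, and more generally in
separable Banach spaces \cite{DJ}. Here too we remove the restriction on the
cardinal.

\begin{thm}\label{lp}
Let $1<p<\infty$ and let $\Gamma$ be an infinite set. There exists a tiling of
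$\ell_p(\Gamma)$ in which every tile $T$ is starshaped with respect to a point
$c$ such that $B(c,1)\subset T\subset B(c,75)$.
\end{thm}

\begin{rem}\rm
Theorem \ref{hilbert} goes beyond the results of Klee and Preiss in two
respects.
\begin{itemize}
\item[-] It holds in all dimensions, with no additional set theoretic axiom.
It applies for instance to $\ell_2(\omega_1)$ and to $\ell_2(\aleph_\omega)$.
\item[-] It lowers the ratio $R/r$ in the separable case, where Preiss obtained
the value $15$ (see \cite[Section 2]{DG}).
\end{itemize}
For more restrictive kinds of tilings, the cardinal does matter. The space
$\ell_1(\kappa)$ is tiled by disjoint unit balls if $\kappa^\omega=\kappa$
\cite{K1}, but it has no tiling by balls if
$\omega\leqslant\kappa<2^\omega$ \cite{DRSS}. See also \cite{KS} for disjoint
tilings below the continuum and in countable cofinality.
\end{rem}

\begin{rem}\rm
In infinite dimension, the constant $10$ cannot be replaced by a number
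$R<\sqrt2$. Indeed, by a theorem of Corson \cite{C}, an infinite dimensional
reflexive space has no locally finite covering by bounded convex sets. Hence
there is a point $x$ such that, for every $\delta>0$, the ball $B(x,R+\delta)$
contains a sequence $(c_n)$ of distinct centres, which is $2$-separated.
Along a subsequence, $c_n-x$ converges weakly to some $a$ and $\|c_n-x\|$
converges to some $b$, so that
$$4\leqslant\lim_n\lim_k\|c_n-c_k\|^2=2b^2-2\|a\|^2\leqslant2(R+\delta)^2.$$
We do not determine the best constant, and we do not obtain convex tiles in
Theorem \ref{lp} when $p\ne2$.
\end{rem}

\begin{rem}\rm
Several ingredients come from earlier work. Separating the centres by giving
each of them an unused coordinate is an idea of Klee \cite{K1}. From Preiss
\cite{P} (see also \cite{FPZ} and \cite{DG}) we take the idea of assigning a
point to the last level at which it violates a linear constraint, and that of
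tilting the constraints in an auxiliary direction so that the slices contain
balls. A chain of unbounded convex sets indexed by $\Z$, whose successive
differences are exhausted by well ordered families of slices, is used by
Deville and Madiedo in \cite[Section 3]{DM}. The new points are the replacement
of the finite dimensional subspaces of Preiss by cones defined with the
$\ell_1$ norm, and the construction of proximinal separated sets near these
cones for an arbitrary cardinal.
\end{rem}

In Section 2 we define the cones and approximate them by grids. Section 3
shows how to turn a subset of such a grid into a set which is both separated
and proximinal. In Section 4 we cut the space into convex slices, each of which
stays at a bounded distance from one of the cones, and in Section 5 we place
unit balls near every point of every slice. The tiles, defined in the last
section, are the Voronoi cells of the centres inside each slice.

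\section{Cones.}

We fix an infinite cardinal $\kappa$ and $1<p<\infty$, and we denote by $p'$
the conjugate exponent. We write a set $\Gamma$ of cardinality $\kappa$ as a
disjoint union
$$\Gamma=\{0\}\cup\bigcup_{m\in\Z}\Gamma_m,\qquad|\Gamma_m|=\kappa,$$
and we put $X=\ell_p(\Gamma)$ and $X^*=\ell_{p'}(\Gamma)$. The unit vectors and
the coordinate functionals are denoted by $e_\gamma$ and $e_\gamma^*$. For
$x\in X$, let
$$|x|_1=\sum_{\gamma\ne0}|x(\gamma)|\in[0,+\infty].$$
Let $X_m$ be the subspace of the vectors which vanish on $\Gamma_k$ for all
$k>m$. We fix
$$\eta=1/200\qquad\text{and}\qquad\varepsilon=10^{-6},$$
and we define, for $m\in\Z$,
$$C_m=\{x\in X_m;\ \varepsilon|x|_1\leqslant x(0)+m\}.$$
This is a closed convex cone with vertex $-me_0$, and $C_m\subset C_{m+1}$.
Every finitely supported vector belongs to some $C_m$, and
$\dist(x,C_m)\geqslant-m-x(0)$. Therefore, for all $x\in X$,
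\begin{equation}\label{limits}
\lim_{m\to+\infty}\dist(x,C_m)=0
\qquad\text{and}\qquad
\lim_{m\to-\infty}\dist(x,C_m)=+\infty.
\end{equation}

The first lemma combines two properties of $C_m$. A large displacement in the
coordinates of $\Gamma_m$ is compensated by a very small one along $e_0$.
Moreover, a bound on the $\ell_1$ norm allows us to round all the coordinates
at once, with a small error in $\ell_p$.

\begin{lem}\label{grid}
For every $m\in\Z$, there exists a set $Z_m$ of finitely supported vectors,
of cardinality at most $\kappa$, with the following properties.
\begin{itemize}
\item[(i)] Every bounded sequence in $Z_m$ has a subsequence which converges
weakly to a point of $Z_m$.
\item[(ii)] If $z\in Z_m$ and $\gamma\in\Gamma_m$, then
$z\pm2e_\gamma\in C_m$.
\item[(iii)] If $y\in C_m$, and if $h$ is supported in $\Gamma_m$ and satisfies
$|h|_1\leqslant5000$, there exists $z\in Z_m$ such that
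$\|y+h-z\|\leqslant4\eta$.
\end{itemize}
\end{lem}

\begin{proof}
For each integer $j\geqslant1$, choose $\delta_j>0$ such that
$\delta_j^{p-1}j\eta/\varepsilon\leqslant\eta^p$. Let $Z_{m,j}$ be the set of
all $z\in X_m$ such that
$$z(0)+m=(j+1)\eta,\qquad\varepsilon|z|_1\leqslant j\eta,\qquad
z(\gamma)\in\delta_j\Z\ \text{ for all }\gamma\ne0,$$
and let $Z_m=\bigcup_jZ_{m,j}$. These vectors are finitely supported, and there
are at most $\kappa$ of them. Each $Z_{m,j}$ is closed under coordinatewise
limits, and a bounded set meets only finitely many $Z_{m,j}$. Since $X$ is
reflexive, this gives (i). Property (ii) follows from
$2\varepsilon\leqslant\eta$.

Let $y$ and $h$ be as in (iii), and put $x=y+h\in X_m$. Since
$y(0)+m\geqslant0$, there is $j\geqslant1$ such that
$$y(0)+m+\eta\leqslant j\eta<y(0)+m+2\eta.$$
As $5000\varepsilon=\eta$, we have $\varepsilon|x|_1\leqslant j\eta$. We set
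$z(0)=(j+1)\eta-m$ and, for $\gamma\ne0$, we obtain $z(\gamma)$ by rounding
$x(\gamma)$ towards $0$ to a multiple of $\delta_j$. Then $z\in Z_{m,j}$ and
$|z(0)-x(0)|\leqslant3\eta$. For $\gamma\ne0$ we have
$|x(\gamma)-z(\gamma)|\leqslant\min\{\delta_j,|x(\gamma)|\}$, whence
$$\sum_{\gamma\ne0}|x(\gamma)-z(\gamma)|^p\leqslant\delta_j^{p-1}|x|_1
\leqslant\eta^p.$$
Thus $\|x-z\|\leqslant4\eta$.
\end{proof}

\section{Proximinal sets.}

We shall use several times the fact that the union of fewer than $\kappa$
finite sets has cardinality less than $\kappa$. This holds for every infinite
cardinal, regular or not.

The points of a grid are too close to each other to serve as centres. We
separate them by replacing each one with two points, placed symmetrically along
a new coordinate. The use of both signs is what preserves the existence of
nearest points.

\begin{lem}\label{net}
Let $Y\subset X$ be a non empty set of finitely supported vectors, with
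$|Y|\leqslant\kappa$. Assume that every bounded sequence in $Y$ has a
subsequence which converges weakly to a point of $Y$. Let $\Delta\subset\Gamma$
have cardinality $\kappa$. Then there exists a $2$-separated proximinal set
$$D\subset\{y\pm2e_\gamma;\ y\in Y,\ \gamma\in\Delta\}$$
such that $\dist(x,D)^p\leqslant\dist(x,Y)^p+2^p$ for all $x\in X$.
\end{lem}

\begin{proof}
Enumerate $Y$ without repetition as $(y_\xi)_{\xi<\lambda}$, where
$\lambda=|Y|$. By transfinite induction, choose pairwise distinct
$\gamma_\xi\in\Delta$ such that $\gamma_\xi\notin\supp y_\zeta$ for all
$\zeta\leqslant\xi$. This is possible because fewer than $\kappa$ indices are
excluded at each step. We put
$$D=\{y_\xi+s\,e_{\gamma_\xi};\ \xi<\lambda,\ s\in\{-2,2\}\}.$$
The two points of index $\xi$ are at distance $4$. If $\zeta<\xi$, the
coordinate $\gamma_\xi$ is equal to $0$ at the points of index $\zeta$ and to
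$\pm2$ at the points of index $\xi$. So $D$ is $2$-separated.

Fix $x\in X$. Since $y_\xi(\gamma_\xi)=0$,
\begin{equation}\label{split}
\|x-y_\xi-s\,e_{\gamma_\xi}\|^p
=\|x-y_\xi\|^p+|x(\gamma_\xi)-s|^p-|x(\gamma_\xi)|^p.
\end{equation}
If $s=\pm2$ is chosen with $s\,x(\gamma_\xi)\geqslant0$, then
$|x(\gamma_\xi)-s|\leqslant\max\{|x(\gamma_\xi)|,2\}$. Hence
\begin{equation}\label{sign}
\text{for every }y\in Y\text{ there is }d\in D\text{ with }\
\|x-d\|^p\leqslant\|x-y\|^p+2^p.
\end{equation}
This proves the estimate on $\dist(x,D)$.

Let now $d_n=y_{\xi_n}+s_ne_{\gamma_{\xi_n}}$ be points of $D$ such that
$\|x-d_n\|$ tends to $\dist(x,D)$. If some index occurs infinitely often, so
does some point of $D$, and this point is nearest to $x$. Otherwise, passing to
a subsequence, we may assume that the $\xi_n$ are distinct and that the bounded
sequence $(y_{\xi_n})$ converges weakly to some $y\in Y$. The $\gamma_{\xi_n}$
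are distinct, so $x(\gamma_{\xi_n})$ tends to $0$. By \eqref{split} and the
weak lower semicontinuity of the norm,
$$\dist(x,D)^p=\lim_n\|x-y_{\xi_n}\|^p+2^p\geqslant\|x-y\|^p+2^p.$$
The point $d$ associated with $y$ in \eqref{sign} is then nearest to $x$.
\end{proof}

\section{Slicing the space.}

Let $K=(4^{p'}+7^{p'}+4^{p'})^{1/p'}$. We have $7\leqslant K\leqslant15$, and
$K=9$ if $p=2$. We also set
$$\rho=\frac{\sqrt{185}}4,\quad\mu=\frac{23}9\quad\text{if }p=2,
\qquad\qquad\rho=6,\quad\mu=8\quad\text{if }p\ne2.$$

We first fix $m\in\Z$ and construct the constraints of level $m$. Choose
$u\in\Gamma_{m+1}$, and split $\Gamma_{m+1}\backslash\{u\}$ into two disjoint
sets $P$ and $Q$ of cardinality $\kappa$. Let $G$ be the set of finitely
supported $g\in X^*$ such that $\|g\|\leqslant1$, $g(u)=0$ and
\begin{equation}\label{polar}
g(0)\leqslant0,\qquad|g(\gamma)|\leqslant-\varepsilon g(0)
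\quad\text{for all }\gamma\in\bigcup_{k\leqslant m}\Gamma_k.
\end{equation}
The set $G$ is large enough to measure the distance to $C_m$.

\begin{lem}\label{norming}
If $x\in X$ and $x(u)=0$, then
$\dist(x,C_m)=\sup\{\langle g,x+me_0\rangle;\ g\in G\}$.
\end{lem}

\begin{proof}
The closed convex cone
$C_m+me_0=\{y\in X_m;\ \varepsilon|y|_1\leqslant y(0)\}$ contains $e_0$ and the
vectors $\varepsilon e_0\pm e_\gamma$, for $\gamma\in\Gamma_k$ and
$k\leqslant m$. So a functional which is non positive on this cone satisfies
\eqref{polar}. Conversely, if $g$ satisfies \eqref{polar} and $y$ is in the
cone, then
$\langle g,y\rangle\leqslant g(0)\bigl(y(0)-\varepsilon|y|_1\bigr)\leqslant0$.
By the Hahn-Banach theorem, $\dist(x,C_m)$ is therefore the supremum of
$\langle g,x+me_0\rangle$ over all $g$ in the unit ball of $X^*$ which satisfy
\eqref{polar}. These conditions are preserved when coordinates of $g$ other
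than $g(0)$ are replaced by $0$. Since $x(u)=0$, the supremum does not change
if we require that $g$ be finitely supported and vanish at $u$.
\end{proof}

Since $X^*$ has density $\kappa$, we can list a dense subset of $G$ as
$(g_\alpha)_{\alpha<\kappa}$, in such a way that each of its elements occurs
infinitely many times. By transfinite induction, choose pairwise distinct
$\pi(\alpha)\in P$ such that
\begin{equation}\label{fresh}
\pi(\alpha)\notin\supp g_\beta\quad\text{for all }\beta\leqslant\alpha.
\end{equation}
We define
$$\psi_\alpha=\frac1K\bigl(4g_\alpha+7e^*_{\pi(\alpha)}-4e^*_u\bigr)
\quad\text{for }\alpha<\kappa,\qquad\qquad\psi_\kappa=e_u^*.$$
The three terms of $\psi_\alpha$ have disjoint supports, so
$0<\|\psi_\alpha\|\leqslant1$ for all $\alpha\leqslant\kappa$. Finally, let
$$\varphi_\alpha(x)=\langle\psi_\alpha,x+me_0\rangle
\qquad\text{and}\qquad
L_m=\{x\in X;\ \varphi_\alpha(x)\leqslant1\text{ for all }
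\alpha\leqslant\kappa\}.$$
We write $\varphi^m_\alpha$ when several levels are involved. The closed convex
set $L_m$ lies between two uniform neighbourhoods of $C_m$.

\begin{lem}\label{sandwich}
Let $x\in X$. If $\dist(x,C_m)\leqslant1$, then $x\in L_m$. If $x\in L_m$, then
$\dist(x,C_m)\leqslant\rho$.
\end{lem}

\begin{proof}
The points of $C_m$ vanish on $\Gamma_{m+1}$, and each $g_\alpha$ is non
positive on $C_m+me_0$. Hence the $1$-Lipschitz functions $\varphi_\alpha$ are
non positive on $C_m$, and the first assertion follows.

Let $x\in L_m$, $t=x(u)$ and $\delta=\dist(x-te_u,C_m)$. We have
$t=\varphi_\kappa(x)\leqslant1$. If $g$ occurs in our list, then for infinitely
many $\alpha$,
$$4\langle g,x+me_0\rangle+7x(\pi(\alpha))-4t\leqslant K.$$
The corresponding $\pi(\alpha)$ are distinct, so $x(\pi(\alpha))$ takes
arbitrarily small values, and $\langle g,x+me_0\rangle\leqslant t+K/4$. Since
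$g(u)=0$, Lemma \ref{norming} yields
$$0\leqslant\delta\leqslant t+K/4,\qquad\text{and in particular}\qquad
-K/4\leqslant t\leqslant1.$$
Thus $\dist(x,C_m)\leqslant|t|+\delta\leqslant2+15/4<6$. If $p=2$, then
$$\dist(x,C_m)^2=t^2+\delta^2\leqslant t^2+(t+9/4)^2\leqslant185/16,$$
because the convex function $t^2+(t+9/4)^2$ takes the values $81/16$ and
$185/16$ at the endpoints of $[-9/4,1]$.
\end{proof}

The next lemma provides a bounded vector which increases a given constraint and
decreases all the preceding ones. It also leaves $\kappa$ coordinates available
for Lemma \ref{net}.

\begin{lem}\label{direction}
Let $\alpha\leqslant\kappa$. There exist a vector $v$ supported in
$\Gamma_{m+1}$ and a set $\Delta\subset\Gamma_{m+1}$ of cardinality $\kappa$
such that, for all $\gamma\in\Delta$,
$$\langle\psi_\alpha,v\pm2e_\gamma\rangle\geqslant\mu
\qquad\text{and}\qquad
\langle\psi_\beta,v\pm2e_\gamma\rangle\leqslant-\mu
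\quad\text{for all }\beta<\alpha.$$
Moreover $|v|_1<65$ and, if $p=2$, then $|v|_1<13$ and $\|v\|^2<77$.
\end{lem}

\begin{proof}
If $\alpha<\kappa$, we take
$$v=K\mu\Bigl(\frac14e_u+\frac27e_{\pi(\alpha)}\Bigr),\qquad
\Delta=Q\,\backslash\bigcup_{\beta\leqslant\alpha}\supp g_\beta.$$
Then $|\Delta|=\kappa$, and $\psi_\beta$ vanishes at $e_\gamma$ for
$\beta\leqslant\alpha$ and $\gamma\in\Delta$. By \eqref{fresh},
$\langle\psi_\beta,v\rangle=-\mu$ for $\beta<\alpha$, and
$\langle\psi_\alpha,v\rangle=2\mu-\mu=\mu$.

If $\alpha=\kappa$, we take $v=(K\mu/4+2)e_u$ and $\Delta=Q$. For
$\gamma\in Q$, we have
$\langle\psi_\kappa,v\pm2e_\gamma\rangle=K\mu/4+2\geqslant\mu$. For
$\beta<\kappa$, since $|g_\beta(\gamma)|\leqslant1$,
$$K\langle\psi_\beta,v\pm2e_\gamma\rangle\leqslant8-(K\mu+8)=-K\mu.$$

We always have $K\mu\leqslant120$, which gives $|v|_1<65$. If $p=2$, then
$K\mu=23$, so $v$ has either two non zero coordinates $23/4$ and $46/7$, or a
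single one equal to $31/4$. The last two estimates follow.
\end{proof}

We now let $m$ vary. For $m\in\Z$ and $\alpha\leqslant\kappa$, we define the
slice
$$S_{m,\alpha}=\bigcap_{k>m}L_k\ \cap\
\bigcap_{\beta<\alpha}\{\varphi^m_\beta\leqslant1\}\ \cap\
\{\varphi^m_\alpha\geqslant1\}.$$

\begin{prop}\label{slices}
The sets $S_{m,\alpha}$ are closed and convex, and they cover $X$. If
$(m,\alpha)\ne(n,\beta)$, then $S_{m,\alpha}\cap S_{n,\beta}$ has empty
interior.
\end{prop}

\begin{proof}
Each $S_{m,\alpha}$ is an intersection of closed half spaces. Let $x\in X$.
By \eqref{limits} and Lemma \ref{sandwich}, the set $\{m\in\Z;\ x\notin L_m\}$
is non empty and bounded above. If $m$ is its largest element and $\alpha$ is
the least ordinal such that $\varphi_\alpha^m(x)>1$, then $x\in S_{m,\alpha}$.

For the last assertion, we may assume that either $m<n$, or $m=n$ and
$\beta<\alpha$. In both cases $\varphi^n_\beta\leqslant1$ on $S_{m,\alpha}$,
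while $\varphi^n_\beta\geqslant1$ on $S_{n,\beta}$. So the intersection lies in
a closed hyperplane.
\end{proof}

\section{Balls inside the slices.}

We show here that a slice has no long thin part: each of its points is close to
a point of the grid around which there is room for unit balls.

\begin{prop}\label{balls}
Assume that $S=S_{m,\alpha}$ is non empty. There exists a $2$-separated
proximinal set $D\subset X$ such that
\begin{itemize}
\item[(i)] $B(d,1)\subset S$ for all $d\in D$,
\item[(ii)] for all $x\in S$, $\dist(x,D)\leqslant75$, and
$\dist(x,D)\leqslant10$ if $p=2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\psi_\beta$ and $\varphi_\beta$ be the functions of level $m$, and let $v$
and $\Delta$ be given by Lemma \ref{direction}. We put
$$Y=\{z\in Z_{m+1};\ B(z+se_\gamma,1)\subset S
\text{ for all }\gamma\in\Delta\text{ and }s\in\{-2,2\}\}.$$
This is the intersection of $Z_{m+1}$ with a family of translates of the weakly
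closed set $S$. By Lemma \ref{grid}(i), every bounded sequence in $Y$ has a
subsequence which converges weakly to a point of $Y$.

\smallskip\noindent
Claim: for every $x\in S$, there exists $z\in Y$ such that $\|z-x\|<72$, and
$\|z-x\|<9.5$ if $p=2$.

\smallskip\noindent
Since $x\in L_{m+1}$ and $X$ is reflexive, Lemma \ref{sandwich} allows us to
write $x=y+w$, with $y\in C_{m+1}$ and $\|w\|\leqslant\rho$. We split
$w=w'+w''$ as follows. If $p\ne2$, we take $w'=0$. If $p=2$, we let $w'$ be the
restriction of $w$ to $\{\gamma\in\Gamma_{m+1};\ |w(\gamma)|>\eta\}$, so that
$$|w'|_1\leqslant\rho^2/\eta<2400\qquad\text{and}\qquad
|w''(\gamma)|\leqslant\eta\quad\text{for all }\gamma\in\Gamma_{m+1}.$$
In both cases $\|w''\|\leqslant\rho$, and $h=w'+v$ is supported in
$\Gamma_{m+1}$ and satisfies $|h|_1\leqslant5000$. By Lemma \ref{grid}(iii),
there are $z\in Z_{m+1}$ and $r\in X$, with $\|r\|\leqslant4\eta$, such that
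$z=y+h+r$. In other words,
\begin{equation}\label{move}
z-x=v-w''+r.
\end{equation}

Let us check that
\begin{equation}\label{error}
|\langle\psi_\beta,r-w''\rangle|\leqslant\mu-1
\qquad\text{for all }\beta\leqslant\kappa.
\end{equation}
If $p\ne2$, the left hand side is at most $6+4\eta<7$. If $p=2$, the
coordinates of $w''$ at $u$ and on $P$ are at most $\eta$ in absolute value.
Therefore $|\langle\psi_\beta,w''\rangle|\leqslant(4\rho+11\eta)/9$ for all
$\beta\leqslant\kappa$, and the left hand side of \eqref{error} is at most
$$\frac{4\rho+11\eta}9+4\eta=\frac{\sqrt{185}+47/200}9<\frac{14}9=\mu-1.$$

Now let $c=z\pm2e_\gamma$, with $\gamma\in\Delta$. From \eqref{move},
\eqref{error}, Lemma \ref{direction} and the fact that $x\in S$, we get
\begin{align*}
\varphi_\alpha(c)&\geqslant\varphi_\alpha(x)+\mu-(\mu-1)\geqslant2,\\
\varphi_\beta(c)&\leqslant\varphi_\beta(x)-\mu+(\mu-1)\leqslant0
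\qquad\text{for }\beta<\alpha.
\end{align*}
These functions are $1$-Lipschitz, so the constraints of level $m$ which define
$S$ hold on $B(c,1)$. Next, Lemma \ref{grid}(ii) gives
$c\in C_{m+1}\subset C_k$ for all $k>m$, and so $B(c,1)\subset L_k$ by Lemma
\ref{sandwich}. Thus $B(c,1)\subset S$, which shows that $z\in Y$.

By \eqref{move}, $\|z-x\|\leqslant65+6+4\eta<72$. If $p=2$, since $v$ is
supported in $\Gamma_{m+1}$,
$$\|v-w''\|^2\leqslant\|v\|^2+\rho^2+2\eta|v|_1
<77+\frac{185}{16}+\frac{13}{100}<89,$$
and $\|z-x\|<\sqrt{89}+4\eta<9.5$. The claim is proved.

\medskip
In particular $Y$ is non empty, and we can apply Lemma \ref{net} to $Y$ and
$\Delta$. The resulting set $D$ satisfies (i) by the definition of $Y$. For
$x\in S$, we have $\dist(x,D)\leqslant72+2$ and, if $p=2$,
$\dist(x,D)^2\leqslant9.5^2+4<100$.
\end{proof}

\section{Proof of Theorems \ref{hilbert} and \ref{lp}}

\begin{proof}
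In a finite dimensional Hilbert space, the Voronoi cells of a maximal
$2$-separated set satisfy the conclusion of Theorem \ref{hilbert}, with $2$ in
place of $10$. An infinite dimensional Hilbert space is isometric to
$\ell_2(\Gamma)$ for some infinite set $\Gamma$. So it is enough to consider
the space $X=\ell_p(\Gamma)$ of the preceding sections. Let $R=10$ if $p=2$,
and $R=75$ otherwise.

By Proposition \ref{slices}, it suffices to tile each non empty slice
$S=S_{m,\alpha}$ separately. Let $D$ be given by Proposition \ref{balls}. For
$d\in D$, we define the closed set
$$T_d=\{x\in S;\ \|x-d\|\leqslant\|x-d'\|\text{ for all }d'\in D\}.$$
These sets cover $S$, because $D$ is proximinal. Since $D$ is $2$-separated,
conditions (i) and (ii) of Proposition \ref{balls} give
$$B(d,1)\subset T_d\subset B(d,R).$$

Assume first that $p=2$. For $d'\ne d$, the inequality
$\|x-d\|\leqslant\|x-d'\|$ defines a closed half space. Hence each $T_d$ is a
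convex body, and the intersection of two distinct $T_d$ is contained in a
hyperplane. This proves Theorem \ref{hilbert}.

For general $p$, let $x\in T_d\backslash\{d\}$, $0<t<1$ and $x_t=d+t(x-d)$.
The point $x_t$ is interior to $S$, because $S$ is convex and $d$ is interior
to $S$. We claim that
\begin{equation}\label{gap}
\inf\{\|x_t-d'\|;\ d'\in D,\ d'\ne d\}>\|x_t-d\|.
\end{equation}
Put $a=x-x_t$ and $b=x_t-d$, which are positive multiples of $x-d$. For every
$d'\in D$,
$$\|x_t-d'\|\geqslant\|x-d'\|-\|a\|\geqslant\|x-d\|-\|a\|=\|b\|.$$
So, if \eqref{gap} fails, there are $d_n\in D\backslash\{d\}$ such that the
vectors $b_n=x_t-d_n$ satisfy $\|b_n\|\to\|b\|$. Choose $f_n\in X^*$ of norm
one with
$$\langle f_n,a+b_n\rangle=\|x-d_n\|\geqslant\|a\|+\|b\|.$$
Then $\langle f_n,a\rangle\to\|a\|$ and $\langle f_n,b_n\rangle\to\|b\|$. As
$b$ is a positive multiple of $a$, it follows that $\|b+b_n\|\to2\|b\|$. By the
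uniform convexity of $X$, we obtain $b_n\to b$, that is $d_n\to d$. This is
impossible since $D$ is $2$-separated, and \eqref{gap} is proved.

Both sides of \eqref{gap} are continuous functions of the point $x_t$. Hence
$x_t$ is interior to $T_d$ and belongs to no other $T_{d'}$. Consequently $T_d$
is starshaped with respect to $d$. Letting $t$ tend to $1$, we see that $T_d$
is the closure of its interior, and that no point of $T_d$ is interior to
$T_{d'}$ for $d'\ne d$. The sets $T_d$, taken over all the non empty slices,
thus form a tiling of $X$ with the properties stated in Theorem \ref{lp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} H. H. Corson, \emph{Collections of convex sets which cover a Banach
space}, Fund. Math. 49 (1961), 143--145.

\bibitem{DRSS} C. A. De Bernardi, T. Russo, \c{S}. Sezgek and J. Somaglia,
\emph{Tilings and coverings by balls in $\ell_1$}, arXiv:2604.15092.

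\bibitem{DRS} C. A. De Bernardi, T. Russo and J. Somaglia, \emph{Lattice
tilings of Hilbert spaces}, arXiv:2505.04267.

\bibitem{DG} R. Deville and M. Garc\'ia-Bravo, \emph{Normal tilings of a Banach
space and its ball}, arXiv:2001.04372.

\bibitem{DJ} R. Deville and M. Jim\'enez-Sevilla, \emph{Normal and starlike
tilings in separable Banach spaces}, arXiv:2008.10367.

\bibitem{DM} R. Deville and \'O. Madiedo, \emph{A characterization of the
Radon-Nikodym property}, arXiv preprint, 2013.

\bibitem{FL} V. P. Fonf and J. Lindenstrauss, \emph{Some results on
infinite-dimensional convexity}, Israel J. Math. 108 (1998), 13--32.

\bibitem{FPZ} V. P. Fonf, A. Pezzotta and C. Zanco, \emph{Tiling
infinite-dimensional normed spaces}, Bull. London Math. Soc. 29 (1997),
713--719.

\bibitem{K1} V. Klee, \emph{Dispersed Chebyshev sets and coverings by balls},
Math. Ann. 257 (1981), 251--260.

\bibitem{K2} V. Klee, \emph{Do infinite-dimensional Banach spaces admit nice
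tilings?}, Studia Sci. Math. Hungar. 21 (1986), 415--427.

\bibitem{KS} P. Koszmider and P. Szewczak, \emph{On disjoint tilings of
$\ell_1(\kappa)$ by star-shaped bodies}, arXiv:2609.35180.

\bibitem{P} D. Preiss, \emph{Tilings of Hilbert spaces}, Mathematika 56 (2010),
217--230.

\end{thebibliography}

\end{document}
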